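\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label=(\arabic*)}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{rk}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\KK}{\mathsf K}
\newcommand{\MM}{\mathsf M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
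\newcommand{\cV}{\mathcal V}
\newcommand{\fu}{\mathfrak u}
\newcommand{\al}{\alpha}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Lifting projective homogeneous varieties in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in every characteristic $p>0$ and for every parabolic subgroup scheme $P$, whether $G/P$ lifts modulo $p^n$, whether it lifts to characteristic $0$, and whether its deformations are unobstructed. In characteristic $2$ the answer includes a family of sixfolds which lift modulo $4$ but to no ring where $4\neq0$. There are two main tools. The first bounds the order of $p$ in a deformation ring by means of the action of a root subgroup on that ring. The second is that, in characteristic $0$, every non-constant morphism from a smooth quadric of odd dimension $m\geq5$ to a smooth quadric of dimension $m+1$ is linear.
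\end{abstract}

\tableofcontents

\section{Introduction}

A smooth projective variety in characteristic $p$ need not lift to characteristic $0$ \cite{Serre}, and a lift modulo $p^2$ already has strong consequences \cite{DI}. Projective homogeneous varieties $G/P$ supply explicit examples of both behaviours. When $P$ is reduced we call $G/P$ a \emph{flag variety}; it is defined over $\Z$ and is rigid \cite{Dem}. Non-reduced parabolic subgroups were classified by Wenzel \cite{Wen} for $p\geq5$ and by Maccan \cite{Mac1,Mac2} for $p=2,3$. Some of their quotients violate Kodaira vanishing \cite{HL,Tot}. Zdanowicz \cite{Zda} showed that the projectivized Frobenius pullback of the tautological bundle on $\mathrm{Gr}(d,n)$, $2\leq d\leq n-2$, lifts to no ring where $p\neq0$.

The most general result is due to Sotto \cite{Sot}. Let $p\geq5$, let $G$ be simple, and normalize $P$ so that it contains no Frobenius kernel of $G$. Let $Q$ be the smallest reduced parabolic subgroup containing $P$. Sotto calls $P$ \emph{special} if $Q$ is maximal and its Levi subgroup has connected Dynkin diagram. He proves that $G/P$ does not lift modulo $p^2$ when $P$ is neither reduced nor special, and conjectures the same for non-reduced special $P$.

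The conjecture needs exceptions: the hypersurface $\sum x_i^py_i=0$ in $\PP^n\times\PP^n$ has special stabilizer and visibly lifts. (Its failure to be rigid is noted in \cite[\S7]{BMS}.) We find all the exceptions, with no restriction on $p$ or $P$. We also treat lifts modulo higher powers of $p$ and lifts to ramified rings.

\begin{notation}
Let $k$ be algebraically closed of characteristic $p>0$, with Witt ring $W$ and $W_n=W/p^n$. We write $F$ for Frobenius and $\QQ^m$ for the smooth quadric of dimension $m$.
\begin{itemize}
\item $\cN=\cO(-1)^\perp/\cO(-1)$ is the symplectic null correlation bundle on $\PP^{2n-1}$.
\item $\cS$ is the spinor bundle on an odd-dimensional quadric.
\item $\KK\subset\mathrm{Gr}(2,7)$ is the adjoint fivefold of $G_2$, and $\cU$ is its tautological bundle of rank $2$.
\item For $p=2$, $\nu\colon\QQ^{2n-1}\to\PP^{2n-1}$ is the inseparable projection from the nucleus, and $\MM$ is the $G_2$-homogeneous hyperplane section of $\LG(3,6)$ found in \cite{Mac1}.
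\end{itemize}
A variety \emph{lifts to characteristic $0$} if it lifts to a complete local Noetherian $W$-algebra with residue field $k$ in which $p$ is not nilpotent. Equivalently, it lifts to a discrete valuation ring finite over $W$.
\end{notation}

\begin{mainthm}
Let $G$ be a simple group over $k$, let $P$ be any parabolic subgroup scheme, and let $X=G/P$. Up to isomorphism of varieties, exactly one of the following holds.
\begin{enumerate}
\item $X$ is one of:
\begin{enumerate}[label=(\alph*)]
\item a flag variety;
\item a bundle of flags, of any type, in $F^{r*}T_{\PP^n}$, with $n\geq2$, $r\geq1$;
\item a bundle of isotropic flags in $F^{r*}\cN$ over $\PP^{2n-1}$, with $n\geq2$, $r\geq1$;
\item for $p=2$, a bundle of isotropic flags in $\nu^*F^{r*}\cN$ over $\QQ^{2n-1}$, with $n\geq2$, $r\geq0$;
\item for $p=2$, the fivefold $\MM$ or the sixfold $\PP(F^*\cU)$.
\end{enumerate}
Then $X$ lifts to $W$. Its deformations are obstructed in cases (c) and (d) when $p=n=2$ and $r\geq1$, and are unobstructed otherwise.
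\item $p=2$ and $X=\PP(F^{r*}\cU)$ with $r\geq2$. Then $X$ lifts to $W_2$, but to no ring where $4\neq0$.
\item $p$ is odd and $X=\PP(F^{r*}\cS)$ over $\QQ^3$, with $r\geq1$. Then $X$ lifts to $W[\sqrt p]$, but not to $W_2$.
\item $X$ lifts neither to $W_2$ nor to characteristic $0$.
\end{enumerate}
\end{mainthm}

In particular $X$ lifts to $W$ as soon as it lifts to $W_3$, and for $p=2$ one cannot replace $W_3$ by $W_2$. For a general reductive group, $G/P$ is a product of varieties as above, and it lifts to a given ring exactly when every factor does (Lemma~\ref{descent}). In case (4) the proof usually shows that $p=0$ on every deformation, but we do not compute the order of $p$ in all cases.

\paragraph{Strategy of proof.}
Apart from some cases in type $G_2$, the variety $X$ has a smooth map to a flag variety $Y=G/Q$, with fibre $Z$. Zdanowicz and Sotto lift the action of $G$ to a deformation when the relevant $H^1$ is a trivial $G$-module. For special stabilizers this hypothesis can fail. We let $G$ act on the base of the universal deformation instead. Write $\Lambda$ for the root lattice and $x\in Z$ for the base point.

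\begin{thmA}[Theorem~\ref{criterion}]
Let $\Lambda'\subset\Lambda$ have $p$-power index and contain the weights of $T_xZ$ and of $H^1(X,T_{X/Y})$. Let $\beta$ be a root of the Levi subgroup of $Q$ such that $U_\beta\cap P$ has finite order $q$. If the order $q_0$ of $\beta$ in $\Lambda/\Lambda'$ satisfies $1<q_0\leq q$, then $pq/q_0=0$ on every deformation of $X$.
\end{thmA}

Section~\ref{s:hom} finds such lattices. In the non-liftable cases that escape this criterion, a lift of $X$ produces a lift of an inseparable morphism to a quadric. Modulo $p^2$ we exclude this by computation. In characteristic $0$ we use the following result. Its equidimensional analogue is due to Paranjape and Srinivas \cite{PS}.

\begin{thmB}[Theorem~\ref{quadrics}]
In characteristic $0$, every non-constant morphism $\QQ^{2n-1}\to\QQ^{2n}$ with $n\geq3$ is linear.
\end{thmB}

Theorem B is false for $n=2$, and this accounts for case (3). Section~\ref{s:def} constructs the lifts and assembles the proof.

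\section{Equivariant deformation theory}

A \emph{test ring} is a complete local Noetherian $W$-algebra with residue field $k$. A lift is a flat formal scheme over a test ring with the given special fibre. Obstruction arguments are carried out one small extension at a time. The projective varieties we lift have $H^2(\cO)=0$, so their lifts, and morphisms between these, are algebraic.

From now on $G$ is simple and adjoint, with its split model over $W$. Fix $T\subset B$, and let $\Delta$ be the set of simple roots, numbered as in Bourbaki. As in \cite{Jan}, the roots of $B$ are negative, and a module over a parabolic subgroup is identified with the associated bundle. Cohomology on a flag variety can be computed on $G/B$. We write $P_\al$ and $P^\al$ for the minimal and maximal reduced parabolic subgroups attached to $\al\in\Delta$.

A variety $Y$ of Picard rank one is \emph{ACM} if $H^i(Y,\cO(t))=0$ for all $t$ and $0<i<\dim Y$. Flag varieties of Picard rank one are ACM \cite[Ch.~3]{BK}, hence so is $\MM$.

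\subsection{Preliminaries: fibrations and torsors}

\begin{lemma}[{\cite[\S2]{LS}}]\label{descent}
Let $\pi\colon X\to Y$ be a smooth morphism of smooth projective varieties with $R\pi_*\cO_X=\cO_Y$. For every lift $\tilde X$, the sheaf $\pi_*\cO_{\tilde X}$ defines a lift $\tilde Y$, compatibly with base change, and $\tilde X\to\tilde Y$ is smooth.
\end{lemma}

\begin{thm}[{\cite[Th\'eor\`emes 1 and 2]{Dem}}]\label{demazure}
Let $Z$ be a flag variety of positive dimension under a simple adjoint group $L$. Then $H^i(Z,T_Z)=0$ for $i>0$. The group scheme $H=\mathrm{Aut}^0_Z$ equals $L$, with three exceptions:
\[
Z=\mathrm{PSp}_{2m}/P^{\al_1},\qquad Z=\mathrm{SO}_{2m+1}/P^{\al_m},\qquad Z=G_2/P^{\al_1}.
\]
In these cases $H$ is $\mathrm{PGL}_{2m}$, $\mathrm{PSO}_{2m+2}$ and $\mathrm{SO}_7$ respectively.
\end{thm}

Thus the only lift of a flag variety $Z$ to $A$ is the standard one, $Z_A$. Moreover, if $E\to Y$ is an $H$-torsor, every lift of $E\times^HZ$ comes from a lift of the pair $(Y,E)$. Indeed, once $\tilde Y$ is given by Lemma~\ref{descent}, both problems have tangent space $H^1(Y,\operatorname{ad}E)$ and obstruction space $H^2(Y,\operatorname{ad}E)$.

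Next we pass from torsors to morphisms. Let $Y'=G'/Q'$, with $G'$ simple adjoint and $Q'$ maximal and reduced. Let $L'$ be the adjoint group of the Levi subgroup, let $E'=G'\times^{Q'}L'$, and let $\fu$ be the bundle on $Y'$ attached to the Lie algebra of the unipotent radical of $Q'$.

\begin{lemma}\label{maps}
Let $\phi\colon Y\to Y'$ be a morphism with $H^1(\cO_Y)=H^2(\cO_Y)=H^2(\phi^*\fu)=0$. Then every lift of $(Y,\phi^*E')$ is obtained by pulling back $E'$ along a lift of $\phi$.

The hypothesis holds if $Y$ is ACM of dimension at least $4$ and $(G',Y')$ is either $(\mathrm{PSO}_{2n+2},\QQ^{2n})$ or, for $p=2$, $(G_2,\QQ^5)$.
\end{lemma}

\begin{proof}
We have $E'=G'/R'$, where $R'=\ker(Q'\to L')$ is an extension of $\mathbb G_m$ by the unipotent radical. The obstruction to extending the equivariant map $\phi^*E'\to E'$ across a small extension lies in $H^1(Y,\phi^*(\mathfrak g'/\mathfrak r'))$. The bundle $\mathfrak g'$ is trivial and $\mathfrak r'/\fu=\cO$, so this group vanishes.

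In both examples $\fu\simeq\Omega^1_{Y'}$. In the first, the two bundles are irreducible with the same weights. In the second, $\mathfrak g'$ is a simple module, hence self-dual. On $\QQ^m$, the bundle $\Omega^1$ is the cohomology of a monad $\cO(-2)\to\cO(-1)^{m+2}\to\cO$. So $H^2(\phi^*\fu)=0$ when line bundles on $Y$ have no $H^1$, $H^2$ or $H^3$.
\end{proof}

\subsection{The action of a root subgroup on the deformation ring}

A $G$-module whose only weight is $0$ is trivial. As in \cite{Sot}, we often use the following two facts.
\begin{enumerate}[label=($*$)]
\item A non-zero dominant weight has all its coordinates in the basis $\Delta$ positive. If a $B$-module $M$ has no non-zero dominant weight, then $H^0(G/B,M)$ is a trivial $G$-module.
\end{enumerate}

Let $P\subset Q$ be parabolic subgroups with $Q\neq G$ reduced. Put $X=G/P$, $Y=G/Q$ and $Z=Q/P$, with base point $x$.

\begin{lemma}\label{noaut}
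$H^0(X,T_{X/Y})=0$.
\end{lemma}

\begin{proof}
This space is $H^0(G/B,H^0(Z,T_Z))$. The radical of $Q$ acts trivially on $Z$, so the weights of $H^0(Z,T_Z)$ lie in the span of the roots of the Levi subgroup. By $(*)$ every section is $G$-invariant. It is then determined by its value at $x$, which has weight $0$. But $Z^T$ is finite and smooth, so $0$ is not a weight of $T_xZ$.
\end{proof}

Let $\cD(A)$ be the set of isomorphism classes of lifts $\tilde X\to Y_A$ of $X\to Y$. These lifts have no automorphisms, by Lemma~\ref{noaut}. So $\cD$ is pro-represented by a test ring $R$, with tangent space $H^1(X,T_{X/Y})$. The formal group $\hat G\colon A\mapsto\ker(G(A)\to G(k))$ acts on $\cD$ through its action on $Y_A$. We call a point of $\cD(A)$ \emph{invariant} if $\hat G(A')$ fixes it for every Artinian test ring $A'$ over $A$.

\begin{thm}\label{criterion}
Let $\Lambda'\subset\Lambda$ have $p$-power index and contain the weights of $T_xZ$. Let $\beta$ be a root of the Levi subgroup of $Q$ such that $U_\beta\cap P$ has finite order $q$. Suppose that the order $q_0$ of $\beta$ in $\Lambda/\Lambda'$ satisfies $1<q_0\leq q$. Let $\tilde X\in\cD(A)$. Then $pq/q_0=0$ in $A$ under either of the following assumptions:
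\begin{enumerate}[label=(\roman*)]
\item the weights of $H^1(X,T_{X/Y})$ lie in $\Lambda'$;
\item $\tilde X$ is invariant.
\end{enumerate}
\end{thm}

\begin{proof}
In case (i) we may take $A=R$ with the universal lift. Consider lifts together with a section which lifts $x$ and lies over the base point of $Y$. This functor is pro-represented by $A^*=A[[z_1,\dots,z_{\dim Z}]]$, and $\hat Q$ acts on it over $W$. In case (ii), invariance and the absence of automorphisms give an action of $\hat Q$ over $A$ on the completion of the fibre of $\tilde X$ at $x$. We denote its ring by $A^*$ as well. In both cases $\hat Q_k$ preserves the closed formal subscheme $\hat Z_x$ and acts on it in the natural way.

The group $D=\operatorname{Spec}W[\Lambda/\Lambda']\subset T$ is finite and local, so it is a subgroup of $\hat Q$. Its action is a grading of $A^*$ by $\Lambda/\Lambda'$. In case (i) the tangent space of $A^*$ over $W$ is an extension of $H^1(X,T_{X/Y})$ by $T_xZ$. In case (ii) its tangent space over $A$ is $T_xZ$. In both cases $A^*$ is therefore topologically generated in degree $0$, and $D$ acts trivially.

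Write the coaction of $\hat U_\beta$ as $s\mapsto\sum_ie_i(s)t^i\in A^*[[t]]$. The group law gives
\[
e_ie_j=\binom{i+j}{i}e_{i+j}.
\]
Conjugation by $D$ multiplies $e_i$ by the character $i\beta$. Since $D$ acts trivially, $e_i=0$ unless $q_0$ divides $i$.

The stabilizer of $x$ in $U_\beta$ is $\operatorname{Spec}k[t]/(t^q)$. So the maximal ideal of $A^*$ generates $(t^q)$ under the orbit map $A^*\to k[[t]]$. Hence $e_q(s)$ is a unit for some $s$. For $i=q_0/p$ we obtain
\[
\binom qi e_q(s)=e_ie_{q-i}(s)=0.
\]
Thus $\binom qi=0$ in $A$. This integer has the same $p$-adic valuation as $q/i=pq/q_0$.
\end{proof}

\section{A study of the relative tangent bundle}\label{s:hom}

\subsection{Preliminaries: the structure of parabolic subgroups}\label{structure}

If the Dynkin diagram has an edge of multiplicity $p$, there is a very special isogeny $\tau$ to the group with the dual root system. It is Frobenius on short root subgroups and an isomorphism on long ones. We call an isogeny \emph{standard} if it is $F^r$ or $F^r\tau$, with $r\geq0$. The kernels of standard isogenies are totally ordered.

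\begin{thm}[\cite{Wen,Mac1,Mac2}]\label{classif}
A parabolic subgroup containing $B$ is an intersection of parabolic subgroups with distinct reduced parts of the form $P^\al$. Each of these is the preimage under a standard isogeny of a maximal reduced parabolic subgroup or, for $G_2$ with $p=2$ and $\al=\al_1$, of one of two further subgroups $P_{\mathfrak h}$, $P_{\mathfrak l}$. These lie between $P^{\al_1}$ and $F^{-1}(P^{\al_1})$. If $V_6$ is the simple $6$-dimensional module, which is symplectic, then $G/P_{\mathfrak h}=\PP(V_6)$, and $G/P_{\mathfrak l}=\MM$ is a hyperplane section of $\LG(3,V_6)$.
\end{thm}

Let $P\neq G$. Dividing by the largest kernel of a standard isogeny contained in $P$ does not change $X$. After this normalization there are two possibilities.

\paragraph{The exotic case.}
Here $G=G_2$, $p=2$, and $P$ is $P_*$ or $P_*\cap F^{-s}(P^{\al_2})$, with $*\in\{\mathfrak h,\mathfrak l\}$ and $s\geq1$. So $X$ is $\PP^5$ or $\MM$, or it is the pullback of the $\PP^1$-bundle $G/B\to\QQ^5$ along
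\begin{equation}\label{exotic}
\phi\colon G/P_*\longrightarrow G/F^{-s}(P^{\al_1})=\QQ^5.
\end{equation}

\paragraph{The ordinary case.}
Here the smallest reduced parabolic subgroup $Q$ containing $P$ is proper. Suppose that $P\neq Q$. The fibre $Z$ is a product of varieties $L_i/P_i$, indexed by the simple adjoint factors of the Levi subgroup. Number them so that $P_1\neq L_1$.

By minimality of $Q$, no proper reduced parabolic subgroup of $L_1$ contains $P_1$. Since $L_1$ is not of type $G_2$, Theorem~\ref{classif} gives a standard isogeny $\eta\colon L_1\to L'$, different from the identity, such that $P_1=\eta^{-1}(\bar P)$ and $\bar P$ lies in a proper reduced parabolic subgroup. Let $\bar Q$ be the smallest one, and put $\bar Z=L'/\bar Q$. We obtain smooth maps
\[
X\longrightarrow\bar X=G\times^Q\bar Z\longrightarrow Y.
\]
By induction their fibres are towers of flag bundles. So Lemma~\ref{descent} applies, and every lift of $X$ gives a lift of $\bar X$ and a point of $\cD$. We say that $X$ has \emph{two steps} if $X=\bar X$.

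When $Q$ is maximal and $L_1$ is the only factor, $\eta$ is induced by a standard isogeny $\xi\colon G\to G'$. This gives a finite map $\phi\colon Y\to Y'=G'/Q'$, and $\bar X=\phi^*E'\times^{L'}\bar Z$ in the notation of Lemma~\ref{maps}.

\begin{coro}\label{trivial}
In the ordinary case with $P\neq Q$, let $\tilde X\in\cD(A)$. If $H^1(X,T_{X/Y})$ is a trivial $G$-module, or if $\tilde X$ is invariant, then $p=0$ in $A$.
\end{coro}

\begin{proof}
Let $\Lambda'$ be generated by the pullback of the root lattice of $L'$ and by the simple roots outside $L_1$. It contains the weights of $T_xZ$. Since $\eta$ is not the identity, some dominant root $\beta'$ of $L'$ satisfies $\eta^*\beta'=q\beta$, with $\beta$ a root and $q>1$. As $\beta'$ has full support, $U_{\beta'}\cap\bar Q=1$, so $U_\beta\cap P$ has order $q$. As $\beta'$ is primitive in the root lattice, $\beta$ has order $q$ modulo $\Lambda'$. Apply Theorem~\ref{criterion}.
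\end{proof}

\subsection{Induction through a minimal parabolic subgroup}

We use the standard reduction to $\mathrm{SL}_2$; see \cite{And} and \cite[II.5.2]{Jan}. If $\al\in\Delta$ and $\langle\lambda,\al^\vee\rangle=-c<0$, then
\begin{equation}\label{H1}
H^1(G/B,\lambda)=H^0(G/B,H^1_\al(\lambda)),\qquad H^1_\al(\lambda)=H^1(P_\al/B,\lambda).
\end{equation}
In homogeneous coordinates on $P_\al/B=\PP^1$, the last module has a basis $w_a=u^{-a}v^{a-c}$, for $0<a<c$. The vector $w_a$ has weight $\lambda+a\al$, and $U_\al$ acts by
\begin{equation}\label{action}
w_a\longmapsto\sum_{0\leq i<c-a}\binom{-a}{i}t^iw_{a+i}.
\end{equation}

\begin{lemma}\label{nef}
Let $\delta\in\Delta$, and let $M$ be a $P^\delta$-module on which the unipotent radical acts trivially. The global sections of $M$ take their values in a submodule all of whose weights $\mu$ satisfy $\langle\mu,\delta^\vee\rangle\geq0$.
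\end{lemma}

\begin{proof}
The image of the evaluation map is a globally generated homogeneous subbundle. Since $U_{-\delta}$ acts trivially, its restriction to the curve $P_\delta/B$ is the sum of the line bundles given by its weights.
\end{proof}

\begin{lemma}\label{negative}
Let $G=G_2$ and $\lambda=-a\al_1-b\al_2$ with $a,b\geq0$. Then $h^1(G/B,\lambda)\leq1$. It is $0$ if $a,b>0$, and also if $\lambda=-2\al_1$ and $p$ is odd.
\end{lemma}

\begin{proof}
We may assume $\lambda\neq0$ and use \eqref{H1}. By $(*)$, the only possible dominant weight of $H^1_\al(\lambda)$ is $0$. It occurs at most once, and only if $\lambda\in\Z\al$. So $H^1(G/B,\lambda)$ is the space of $P_\al$-invariants of $H^1_\al(\lambda)$. For $\lambda=-2\al_1$ and $p$ odd, $w_2$ is not invariant, by \eqref{action}.
\end{proof}

\subsection{The weights of the first cohomology group}

In this subsection $X$ has two steps. By Theorem~\ref{demazure},
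\[
H^1(X,T_{X/Y})=H^1(G/B,\cV),\qquad\cV=H^0(Z,T_Z),
\]
and every non-zero weight of $\cV$ has the form $m\gamma$, with $m>0$ and $\gamma$ a root of $L_1$. This includes Demazure's exceptional cases.

\begin{prop}\label{generic}
The $G$-module $H^1(X,T_{X/Y})$ is trivial unless $G$ has type $A$, $B$, $C$ or $G_2$ and $Q=P^\al$ for an end node $\al$.
\end{prop}

\begin{proof}
Suppose that $H^1(G/B,m\gamma)$ is not trivial. The root $\gamma$ does not have full support, so $\langle\gamma,\al^\vee\rangle<0$ for some $\al\in\Delta$. By \eqref{H1} and $(*)$, the weight $m\gamma+a\al$ is dominant and has full support for some $a>0$. Hence the simple roots of $L_1$ are $\Delta\setminus\{\al\}$, and $\al$ is an end node. Moreover $\gamma$ is dominant for $L_1$, and $\langle\gamma,\delta^\vee\rangle>0$ for the neighbour $\delta$ of $\al$.

In types $D$, $E$ and $F$ the possibilities are the following.
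\[
\begin{array}{c|cccccc}
L_1&A_l&D_l\ (l\geq4)&E_6&E_7&B_3&C_3\\\hline
\delta&\text{interior node}&\text{end node}&1\text{ or }6&7&3&3\\
\gamma&\omega_1+\omega_l&\omega_2&\omega_2&\omega_1&\omega_1,\ \omega_2&2\omega_1,\ \omega_2
\end{array}
\]
In each case $\langle\gamma,\delta^\vee\rangle=0$, a contradiction.
\end{proof}

\begin{prop}\label{lastnode}
Let $G$ have type $B_n$ or $C_n$ with $n\geq3$. Let $Q=P^{\al_n}$, $\eta=F^r$ and $q=p^r$. In the usual coordinates $\varepsilon_1,\dots,\varepsilon_n$, the weights of $H^1(X,T_{X/Y})$ lie in $q\Z^n$.
\end{prop}

\begin{proof}
Here $\cV=F^{r*}\mathfrak{pgl}_n$. Let $\cR$ be the tautological isotropic bundle of rank $n-1$ on $G/B$. The weights $q(\varepsilon_i-\varepsilon_n)$, for $i<n$, form a quotient $\cV'=F^{r*}\cR^\vee\otimes(-q\varepsilon_n)$ of $\cV$. The kernel does not involve the dominant root $\varepsilon_1-\varepsilon_n$ of $L_1$, so its $H^1$ is trivial by the previous proof. It remains to treat
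\[
H^1(G/B,\cV')=H^0\bigl(G/B,\ F^{r*}\cR^\vee\otimes H^1_{\al_n}(-q\varepsilon_n)\bigr).
\]

Apply Lemma~\ref{nef} with $\delta=\varepsilon_{n-1}-\varepsilon_n$. The weights $q\varepsilon_i+b\varepsilon_n$ of the resulting submodule satisfy $b\leq0$ when $i<n-1$. They are stable under permutations of $1,\dots,n-1$ and under $b\mapsto-b$. Since $n\geq3$, we get $b=0$. So this submodule is $0$ or $F^{r*}\cR^\vee$. In type $C_n$ we have $b\equiv q\pmod 2$, so the second case forces $p=2$.

A section of $F^{r*}\cR^\vee$ is determined by its image $g\in H^0(G/B,q\varepsilon_1)$. This is a form of degree $q$ on $\QQ^{2n-1}$ or $\PP^{2n-1}$ whose restriction to each isotropic line is the $q$-th power of a linear form. In type $C_n$ we pull it back by $\nu$, so we may work on the quadric.

The lines through a point span the tangent space, so $dg=0$ and $g=g_1^p$. The form $g_1$ has the same property for $q/p$. By induction $g$ is the $q$-th power of a linear form, so its weights lie in $q\Z^n$.
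\end{proof}

Now let $G=G_2$. The root $\al_1$ is short, $\omega_1=2\al_1+\al_2$, $G/P^{\al_1}=\QQ^5$ and $G/P^{\al_2}=\KK$.

\begin{prop}\label{cayley}
Let $p$ be odd, and suppose that $X$ is the pullback of $G/B\to\QQ^5$ along the map $\phi\colon Y\to\QQ^5$ induced by a standard isogeny $\xi$. Then the weights of $H^1(X,T_{X/Y})$ lie in $\xi^*\Lambda$.
\end{prop}

\begin{proof}
Let $\cA$ be the direct image on $\QQ^5$ of the relative tangent bundle of $G/B$. It has weights $0,\pm\al_2$, and $H^1(X,T_{X/Y})=H^1(\QQ^5,\cA\otimes\phi_*\cO_Y)$. It suffices to show that $H^1(\QQ^5,\cA)$ maps onto this group.

Since $Y$ is ACM, Kn\"orrer's theorem \cite{Kno} shows that $\phi_*\cO_Y$ is a sum of bundles $\cO(-t)$ and $\cS(-t)$. Here $\cS$ is normalized by the non-split sequence
\[
0\to\cS\to\cO^8\to\cS^\vee=\cS(1)\to0.
\]
As $h^0(\cO_Y)=1$, there is one summand $\cO$, the other line bundles have $t\geq1$, and the spinor summands have $t\geq0$.

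We claim that $\cS$ itself is not a summand. On $G/B$ there is a surjection $\phi^*\cS\to\cO$, whose kernel has weights $-\xi^*\al_1$, $-\xi^*(\al_1+\al_2)$ and $-\xi^*\omega_1$. By Lemma~\ref{negative} this kernel has $h^1\leq1$. Also $H^0(\phi^*\cS)=0$, because no non-zero constant vector lies in every fibre of $\cS$. The long exact sequence gives $H^1(Y,\phi^*\cS)=0$. Since $H^1(\QQ^5,\cS\otimes\cS)\neq0$, the claim follows.

Let $t\geq1$. Each weight of $\cA(-t)$ either has two negative coordinates or equals $-2\al_1$. So $H^1(\cA(-t))=0$ by Lemma~\ref{negative}. Therefore $H^1(\cA\otimes\cS(-t))$ is a quotient of $H^0(\cA\otimes\cS(1-t))$. This lies in $H^0(\cA(1-t))^8$, which vanishes by Lemma~\ref{noaut}.
\end{proof}

For $p=2$, put $\cB=F^*\cU^\vee(-1)$ on $\KK$. This is the irreducible bundle with weights $\pm\al_1$. The subbundle $\cU\subset V_6\otimes\cO$ is isotropic, and $\cU^\perp/\cU$ also has weights $\pm\al_1$. Hence $\cB=\cU^\perp/\cU$, and there is an exact sequence
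\begin{equation}\label{ext}
0\to\cB\to V_6/\cU\to\cU^\vee\to0.
\end{equation}
It does not split, because $\cB$ restricts to $\cO(1)\oplus\cO(-1)$ on lines and so is not globally generated.

\begin{prop}\label{adjoint}
Let $X=\PP(F^{r*}\cU)$ over $Y=\KK$, with $r\geq1$, and put $q=p^r$. If $p\geq5$, then $H^1(X,T_{X/Y})$ is trivial. If $p=2$, its weights lie in $\frac q2\Lambda$, and for $r=1$ its dimension is at most $6$.
\end{prop}

\begin{proof}
Put $X_j=\PP(F^{j*}\cU)$. Relative Frobenius gives maps $G/B=X_0\to X_1\to\dots\to X_r=X$, and $T_{X/Y}$ is the line bundle of weight $q\al_1$. Consider the pullback
\begin{equation}\label{pull}
H^1(X_j,q\al_1)\to H^1(X_0,q\al_1).
\end{equation}
It is induced by an inclusion of direct images on $Y$ whose cokernel has weights in $\Z\al_1$. By $(*)$, its kernel is a trivial module.

\emph{Step 1: classes on $G/B$.} Apply Lemma~\ref{nef} to $H^1_{\al_2}(q\al_1)$ with $\delta=\al_1$. The resulting submodule is spanned by vectors $w_a$ with $3a\leq2q$. Suppose that it contains $w_a$, and let $p^e$ be the largest power of $p$ dividing $a$. In \eqref{action}, the coefficient of $w_{q-p^e}$ is, up to sign and a power of $t$,
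\[
\binom{q-p^e-1}{a-1}.
\]
This is non-zero by Lucas's theorem. So $3(q-p^e)\leq2q$, that is, $q/p^e\leq3$. For $p\geq5$ this is impossible, which proves the first statement.

Let $p=2$, and put $q'=q/2$ and $F'=F^{r-1}$. We must have $a=q'$. Let $\kappa$ generate $H^1(G/B,-\al_2)=k$. On each fibre of $G/B\to\QQ^5$, the class $F'^*\kappa$ restricts to $u^{-q'}v^{-q'}=w_{q'}$. Hence every class in $H^1(G/B,q\al_1)$ is uniquely of the form
\[
\sigma\cdot F'^*\kappa,\qquad\sigma\in H^0(G/B,q'\omega_1).
\]
Note that $F'^*\kappa$ comes from $X_{r-1}$. Let $c\in H^1(X,T_{X/Y})$ be a weight vector of non-zero weight, and let $\sigma$ correspond to its pullback. It has the same weight as $c$.

\emph{Step 2: $\sigma$ descends to $X_{r-1}$.} Suppose that $\sigma$ descends to $X_j$. Since the kernel of \eqref{pull} is a trivial module, the pullback of $c$ to $X_j$ equals $\sigma\cdot F'^*\kappa$. Suppose also that $j<r-1$. Let $d$ be the canonical relative connection over $Y$ on line bundles coming from $X_{j+1}$. It kills classes coming from $X_{j+1}$, so $d\sigma\cdot F'^*\kappa=0$.

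Pull this equation back to a fibre of $G/B\to\QQ^5$. The section $d\sigma$ of $q'\omega_1-2^j\al_1$ becomes a binary form of degree $2^j<q'$. Multiplication by $u^{-q'}v^{-q'}$ is injective on such forms. So $d\sigma=0$, and $\sigma$ descends to $X_{j+1}$. By induction, $\sigma\in H^0(Y,F'^*\cU^\vee)$.

\emph{Step 3: the last descent.} On $Y$ we have $\kappa\in H^1(\Sym^3\cU^\vee(-2))$. The relative differential for $X_0\to X_1$ induces a surjection $d\colon\Sym^4\cU^\vee(-2)\to\cB$. In a local basis $y,z$ of $\cU^\vee$, it sends $y^3z$ to $y^2$ and $yz^3$ to $z^2$, and kills the other monomials. Since $c$ comes from $H^1(F'^*\ker d)$, the class $\sigma\cdot F'^*\kappa$ maps to $0$ in $H^1(F'^*\cB)$.

The formulas show that multiplication followed by $d$ gives an isomorphism
\[
\Sym^3\cU^\vee(-2)\simeq\mathcal Hom(\cU^\vee,\cB).
\]
So $\operatorname{Ext}^1(\cU^\vee,\cB)=k\kappa$, and up to a scalar $\kappa$ is the class of \eqref{ext}. Thus $\sigma$ lifts to a section of $F'^*(V_6/\cU)$. By Lemma~\ref{negative}, $H^1(F'^*\cU)=0$. Hence $\sigma$ comes from the Frobenius twist $F'^*V_6$, whose weights lie in $q'\Lambda$.

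For $r=1$ the map \eqref{pull} is injective, since $H^0(\cB)=0$. So Step 3 applies to every class $c$, and the dimension is at most $\dim V_6$.
\end{proof}

\section{Morphisms to quadrics}

\subsection{Morphisms between quadrics in characteristic zero}

In this subsection the ground field is algebraically closed of characteristic $0$. Pullback along a finite surjective morphism of smooth projective varieties is injective on the groups $H^i(\Omega^j\otimes\mathcal L)$, for $\mathcal L$ a line bundle. Kawakami and Totaro \cite{KT} exploit this to study endomorphisms. We use a substitute for it in codimension one.

We also need Snow's theorem \cite[\S4]{Snow}: for $t<0$ and $i<m$,
\begin{equation}\label{snow}
H^i(\QQ^m,\Omega^j(t))=0\quad\text{unless } i+j=m\text{ and }t=j-i.
\end{equation}

\begin{thm}\label{quadrics}
Let $n\geq3$. There is no morphism $\Phi\colon\QQ^{2n-1}\to\QQ^{2n}$ with $\Phi^*\cO(1)=\cO(d)$ and $d\geq2$.
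\end{thm}

\begin{proof}
Write $Y=\QQ^{2n-1}$ and $\QQ=\QQ^{2n}$, and let $h\in H^1(\QQ,\Omega^1)$ be the hyperplane class. Wedge product with $h$ on the first factor gives a map
\[
\ell\colon H^n(\QQ,\Omega^{n-1}\otimes\Omega^1)\to H^{n+1}(\QQ,\Omega^n\otimes\Omega^1).
\]
We show that $\ell$ has rank at least $2$, and that the existence of $\Phi$ forces rank at most $1$. Both steps use the Euler and conormal sequences
\[
0\to\Omega^1_\PP|_\QQ\to\cO(-1)^{2n+2}\to\cO\to0,\qquad0\to\cO(-2)\to\Omega^1_\PP|_\QQ\to\Omega^1_\QQ\to0.
\]

\emph{Lower bound.} By \eqref{snow}, $H^n(\QQ,\Omega^n(-1))=H^{n+1}(\QQ,\Omega^n(-2))=0$. Tensoring the two sequences with $\Omega^n$ shows that
\[
H^n(\QQ,\Omega^n)\to H^{n+1}(\QQ,\Omega^n\otimes\Omega^1),\qquad b\mapsto b\otimes h,
\]
is injective. Its source has a basis $h^n,e$, where $e$ is primitive: $h\wedge e=0$.

The comultiplication $\partial\colon\Omega^j\to\Omega^{j-1}\otimes\Omega^1$ satisfies $\partial(a\wedge b)=b\otimes a-a\wedge\partial b$ for a $1$-form $a$. Applying it to $h\wedge e=0$ gives $\ell(\partial e)=\pm e\otimes h$. Also $\ell(h^{n-1}\otimes h)=\pm h^n\otimes h$. So $\ell$ has rank at least $2$.

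\emph{Upper bound.} Pulling back the first factor as a form and the second as a bundle gives
\[
\Phi^*\colon H^n(\QQ,\Omega^{n-1}\otimes\Omega^1)\to H^n(Y,\Omega_Y^{n-1}\otimes\Phi^*\Omega^1_\QQ).
\]
By \eqref{snow}, $H^n(Y,\Omega^{n-1}(-d))=0$ because $d\geq2$, and $H^{n+1}(Y,\Omega^{n-1}(-2d))=0$ because $n+1<2n-1$. The two sequences then show that the target of $\Phi^*$ is a quotient of $H^{n-1}(Y,\Omega^{n-1})$. So it has dimension at most $1$.

It remains to prove that $\ker\Phi^*\subset\ker\ell$. Suppose that $\ell(c)\neq0$. By Serre duality there is $\theta\in H^{n-1}(\QQ,\Omega^n\otimes T_\QQ)$ with $h\wedge\langle c,\theta\rangle\neq0$. Hence $\langle c,\theta\rangle\in H^{2n-1}(\QQ,\Omega^{2n-1})$ is a non-zero multiple of $h^{2n-1}$. Its pullback $\langle\Phi^*c,\Phi^*\theta\rangle$ is non-zero, since $\Phi^*h^{2n-1}$ has degree $2d^{2n-1}$. So $\Phi^*c\neq0$.
\end{proof}

\subsection{Inseparable morphisms which do not lift}

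We return to characteristic $p$. Write $\QQ^{2n-1}$ as $x_0^2=t_1+\dots+t_n$ with $t_i=x_iy_i$, and $\QQ^{2n}$ as $x_0y_0=t_1+\dots+t_n$. For $q=p^r>1$, the composite of $F^r$ with the inclusion $\QQ^{2n-1}\subset\QQ^{2n}$ is
\[
\Phi_q=(x_0^q:x_0^q:x_1^q:y_1^q:\dots:x_n^q:y_n^q).
\]
Put $\Theta_q=\frac1p\bigl((\sum t_i)^q-\sum t_i^q\bigr)$. Modulo $p$ we have $\Theta_q=\Theta_p^{q/p}$.

\begin{lemma}\label{theta}
Suppose that $n\geq3$, or that $n=2$ and $p$ is odd. Then $\Theta_q$ does not lie in the ideal $(x_0^q,x_i^q,y_i^q)$ of the coordinate ring of $\QQ^{2n-1}$. Consequently $\Phi_q$ does not lift to $W_2$.
\end{lemma}

\begin{proof}
Substituting a lift of $\Phi_q$ into the equation of $\QQ^{2n}$ and dividing by $p$ puts $\Theta_q$ in this ideal. So it suffices to prove the first statement.

Suppose that it fails, and take components of weight $0$. With $t_0=\sum t_i$, some polynomial $\Theta_q+\sum c_it_i^q$ is divisible by $t_0^{\lceil q/2\rceil}$ in $k[t_1,\dots,t_n]$. This polynomial is $f^{q/p}$, where $f=\Theta_p+\sum c_i't_i^p$.

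If $n\geq3$, substitute $t_3=-t_1-t_2$ and $t_i=0$ for $i>3$. The coefficient of $t_1t_2^{p-1}$ in $f$ becomes $\pm1$. So $t_0$ does not divide $f$, a contradiction.

If $n=2$ and $p$ is odd, then $\lceil q/2\rceil>q/p$, so $t_0^2$ divides $f$. But $t_0$ does not divide $\partial f/\partial t_1=t_0^{p-1}-t_1^{p-1}$.
\end{proof}

\begin{prop}\label{nolift}
Let $n\geq3$. Let $\Phi\colon Y\to\QQ^{2n}$ be either $\Phi_q$ or, for $p=2$, a morphism from $Y=\PP^{2n-1}$ with $\Phi\circ\nu=\Phi_q$. Then $\Phi$ lifts neither to $W_2$ nor to characteristic $0$.
\end{prop}

\begin{proof}
The map $\nu$ forgets $x_0$, so it lifts to $W$. We may therefore assume $\Phi=\Phi_q$, and apply Lemma~\ref{theta} and Theorem~\ref{quadrics}.
\end{proof}

\begin{prop}\label{mukai}
Let $p=2$. Every lift of $\MM$ is a hyperplane section of $\LG=\LG(3,6)$. For $s\geq1$, the morphism $\phi\colon\MM\to\QQ^5$ of \eqref{exotic} lifts neither to $W_2$ nor to characteristic $0$, whatever the lift of $\MM$.
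\end{prop}

\begin{proof}
\emph{Lifts of $\MM$.} Let $\cR$ be the tautological bundle on $\LG$. The bundles $\Sym^2\cR^\vee(-1)$ and $\bigwedge^2\cR^\vee(-1)$ are the direct images of the line bundles $(1,-1,-1)$ and $(0,0,-1)$ on the full flag variety. Both are acyclic, since these weights pair to $-1$ with the last simple coroot. So $F^*\cR^\vee(-1)$, the kernel of the surjection between them, is acyclic too.

The composition factors of $T_\LG(-1)$ are $F^*\cR^\vee(-1)$ and $\bigwedge^2\cR^\vee(-1)$, so it is acyclic. With $H^1(T_\LG)=0$ this gives $H^1(T_\LG|_\MM)=0$. Hence the embedding extends to every lift of $\MM$, and its image is a hyperplane section.

\emph{Characteristic $0$.} Put $d=2^{s-1}$. The bundle $\cO_\MM(1)$ has weight $2\omega_1$, so $\phi^*\cO(1)=\cO(d)$. A lift of $\phi$ gives a finite morphism $M\to\QQ^5$ in characteristic $0$, with $M$ a smooth hyperplane section of $\LG$. We get an injection
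\[
0\neq H^1(\QQ^5,T(-2))=H^1(\QQ^5,\Omega^4(3))\hookrightarrow H^1(M,\Omega^4(3d))=H^1(M,T_M(3d-3)).
\]
Smooth hyperplane sections form an open orbit of $\mathrm{Sp}_6$ \cite[\S2]{IR}. So the map $H^0(T_\LG(j)|_M)\to H^0(\cO_M(j+1))$ is onto for $j=0$, and hence for all $j\geq0$ by projective normality. By Bott's theorem $H^1(T_\LG(j)|_M)=0$ for $j\geq0$. Thus $H^1(T_M(j))=0$ for $j\geq0$, a contradiction.

\emph{Coordinates.} Under the long root subgroup $\mathrm{SL}_3\subset G$ we have $V_6=k^3\oplus(k^3)^\vee$. This gives Pl\"ucker coordinates $(u,a,b,v)$, with $a$ and $b$ symmetric $3\times3$ matrices. On the chart $u=1$ we have $b=\operatorname{adj}a$ and $v=\det a$. Put $t_i=a_{ii}b_{ii}$ and $w=\sum_{i<j}a_{ij}b_{ij}$. The trace of $ab=uv\cdot I$ gives, over $\Z$,
\begin{equation}\label{trace}
t_1+t_2+t_3=3uv-2w.
\end{equation}

The equation of $\MM$ has weight $0$, so it involves only $u$ and $v$. Both occur because $\MM$ is smooth, and we rescale so that the equation is $u=v$. The coordinates $x_i,y_i$ of $\QQ^5$ pull back to extremal weight vectors, hence to multiples of $a_{ii}^d,b_{ii}^d$. By cyclic symmetry the constants do not depend on $i$. After rescaling, \eqref{trace} shows that $\phi=(u^d:a_{ii}^d:b_{ii}^d)$.

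\emph{Lifts to $W_2$.} Suppose that $\phi$ lifts to the hyperplane section $u-v=2\lambda$. Then $(u^{2d}-\sum t_i^d)/2$ lies in the ideal $J=(u^d,a_{ii}^d,b_{ii}^d)$ of the coordinate ring of $\MM$.

If $d\geq2$, then $u^{2d}\equiv(\sum t_i)^d\pmod4$, so $\Theta_d\in J$. Pull back along $\QQ^5=G/P^{\al_1}\to\MM$, which sends $u,a_{ii},b_{ii}$ to $x_0^2,x_i^2,y_i^2$. We get $\Theta_{2d}\in(x_0^{2d},x_i^{2d},y_i^{2d})$, contradicting Lemma~\ref{theta}.

If $d=1$, then \eqref{trace} puts $w$ in the degree $2$ part of the ideal $(u,v,a_{ii},b_{ii})$ of $\LG_k$. On the chart $u=1$, take the coefficient of $a_{12}a_{13}a_{23}$. It is $3=1$ for $w$. It is $0$ for $u$ times any linear form, since it is $2$ for $\det a$. It is $0$ for multiples of $v,a_{ii},b_{ii}$, since these lie in the ideal generated by the $a_{ii}$ and the $a_{ij}^2$. This is a contradiction.
\end{proof}

\section{Deformations of projective homogeneous varieties}\label{s:def}

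\subsection{Construction of the lifts}

\begin{prop}\label{lifts}
The varieties in case (1) of the Main Theorem lift to $W$.
\end{prop}

\begin{proof}
This is clear for flag varieties and for $\MM$. In (b), (c) and (d), pull back the flag bundle over $\PP^m_W$ by the map raising each coordinate to the power $p^r$, and in (d) also by the lift of $\nu$.

For the sixfold we lift $\cB$. Let $V$ be the rank $7$ representation of $G_2$ over $W$ which preserves the alternating form
\[
\varphi=x_0\wedge\textstyle\sum_{i=1}^3x_i\wedge y_i+x_1\wedge x_2\wedge x_3+y_1\wedge y_2\wedge y_3.
\]
Let $v_0$ be the basis vector of weight $0$. Modulo $2$ it is invariant, and $V_k/kv_0=V_6$. On $\KK_W$ we have $\varphi(\cU,\cU,-)=0$, because the weight of $\bigwedge^2\cU$ is a long root and long roots are not weights of $V$.

Let $A$ be a test ring and let $v\in V_A$ lift $v_0$. The form $\varphi(v,-,-)$ on $V_A/Av$ is perfect, and $\cU\to(V_A/Av)\otimes\cO$ is a subbundle, since both statements hold over $k$. This subbundle is isotropic. So $\cB_v=\cU^\perp/\cU$ is a lift of $\cB$.
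\end{proof}

\begin{prop}\label{four}
The varieties in case (2) lift to $W_2$, and to no test ring where $4\neq0$.
\end{prop}

\begin{proof}
The second statement follows from Proposition~\ref{adjoint} and Theorem~\ref{criterion}, with $\Lambda'=\frac q2\Lambda$, $\beta=\al_1$ and $q_0=q/2>1$.

For the first we use the link between Witt vector bundles and Frobenius pullbacks; compare \cite{DFL}. Let $\tilde\KK=\KK_{W_2}$. There is a homomorphism of sheaves of rings
\[
\rho\colon W_2(\cO_\KK)\to\cO_{\tilde\KK},\qquad(f_0,f_1)\mapsto\tilde f_0^{\,2}+2\tilde f_1.
\]
It is a map of square-zero extensions of $\cO_\KK$ which is Frobenius on the quotients and bijective on the kernels. So it identifies two classes in $H^2(\KK,F^*\mathcal End\,\cU)$: the obstruction to extending $\cU$ to $W_2(\cO_\KK)$, and the obstruction to lifting $F^*\cU$ to $\tilde\KK$.

The latter vanishes by Proposition~\ref{lifts}. Pull back an extension of $\cU$ by $W_2(F^{r-1})$ and then by $\rho$. The result lifts $F^{r*}\cU$.
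\end{proof}

\begin{prop}\label{ramified}
The varieties in case (3) lift to $W[\sqrt p]$, but not to $W_2$.
\end{prop}

\begin{proof}
Identify $\QQ^3\subset\QQ^4$ with $\LG(2,4)\subset\mathrm{Gr}(2,4)$. Then $F^{r*}\cS$ is the pullback of the tautological bundle by $\Phi_q$, where $q=p^r$.

We lift $\Phi_q$ using Gauss's factorization of cyclotomic polynomials over a quadratic field. For $1\leq i\leq r$, the roots of unity of order $p^i$ form two orbits of equal size under the squares in $(\Z/q)^\times$. Put one orbit in a set $\Sigma_+$ and the other in $\Sigma_-$, and let
\[
f_\pm=x_0\prod_{\zeta\in\Sigma_\pm}(t_1+\zeta t_2).
\]
The coefficients are integers of the quadratic subfield of $\mathbb Q(\zeta_q)$, so they lie in $W[\sqrt p]$. On $\QQ^3$ we have $f_+f_-=t_1^q+t_2^q$, and both $f_\pm$ reduce to $x_0^q$. So $(f_+:f_-:x_1^q:y_1^q:x_2^q:y_2^q)$ lifts $\Phi_q$, and $X$ lifts.

Suppose now that $X$ lifts to $W_2$. Since $H^2(\cO_{\QQ^3})=0$, the bundle $\mathcal E=F^{r*}\cS^\vee$ lifts. It then has a lift equivariant for the maximal torus $T$ of $\mathrm{Sp}_4$, because the equivariant obstruction space $H^2(\mathcal End\,\mathcal E)^T$ injects into the ordinary one.

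The weights of $\mathcal E$ are $q\varepsilon_1$, which is dominant, and $q\varepsilon_2$. The module $H^1_{\varepsilon_1-\varepsilon_2}(q\varepsilon_2)$ has weights $(a,q-a)$ with $0<a<q$. By \eqref{H1}, all weights of $H^1(\mathcal E)$ have coordinates of absolute value less than $q$. So the four sections of weights $\pm q\varepsilon_i$ which define $\Phi_q$ lift. This contradicts Lemma~\ref{theta}.
\end{proof}

\subsection{The remaining varieties do not lift}

Call a variety \emph{non-liftable} if it lifts neither to $W_2$ nor to characteristic $0$.

\begin{prop}\label{twostep}
Suppose that $X$ has two steps or is an exotic $\PP^1$-bundle. Then $X$ is non-liftable, unless $X\to Y$ is one of the bundles in cases (1)--(3) of the Main Theorem.
\end{prop}

\begin{proof}
By Proposition~\ref{generic} and Corollary~\ref{trivial}, only the following cases remain.

\emph{Type $A_n$, $Y=\PP^n$.} This is case (b).

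\emph{Type $B_2=C_2$.} Here $\eta=F^r$. If $Y=\PP^3$, this is case (c). If $Y=\QQ^3$ and $p$ is odd, it is case (3). If $Y=\QQ^3$ and $p=2$, then $\eta$ is induced by $F^{r-1}\tau$, and this is case (d).

\emph{Types $B_n$ and $C_n$, $n\geq3$, $Q=P^{\al_n}$.} By Proposition~\ref{lastnode}, Theorem~\ref{criterion} applies with $\Lambda'=\Lambda\cap q\Z^n$, $\beta=\varepsilon_1-\varepsilon_n$ and $q_0=q$. So $p=0$ on every lift.

\emph{Types $B_n$ and $C_n$, $n\geq3$, $Q=P^{\al_1}$.} If $G'$ has type $C_n$, this is case (c) or (d). Otherwise $Y'=\QQ^{2n-1}$ and $L'=\mathrm{SO}_{2n-1}$. By Theorem~\ref{demazure}, $\mathrm{Aut}^0_Z$ is $L'$ or $\mathrm{PSO}_{2n}$. In both cases a lift of $X$ gives a lift of the $\mathrm{PSO}_{2n}$-torsor induced from $\phi^*E'$. This is the pullback of the canonical torsor on $\QQ^{2n}$ along $\Phi\colon Y\to\QQ^{2n-1}\subset\QQ^{2n}$. By Lemma~\ref{maps}, $\Phi$ lifts, and Proposition~\ref{nolift} applies.

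\emph{Type $G_2$, $Y=\KK$, $p\neq3$.} For $p\geq5$, use Proposition~\ref{adjoint} and Corollary~\ref{trivial}. For $p=2$, this is case (e) or case (2).

\emph{Type $G_2$, with $Y=\QQ^5$ and $p$ odd, or $Y=\KK$ and $p=3$.} Taking $\xi=F^r$ or $\xi=F^{r-1}\tau$ respectively, we are in the situation of Proposition~\ref{cayley}. Theorem~\ref{criterion} applies with $\Lambda'=\xi^*\Lambda$ and $q\beta=\xi^*\al_2$. Here $q_0=q$, so $p=0$ on every lift.

\emph{Type $G_2$, $p=2$, with $Y=\QQ^5$, $\PP^5$ or $\MM$.} Here $X$ is the pullback of $G/B\to\QQ^5$ along $\phi\colon Y\to\QQ^5$. A lift of $X$ gives a lift of the $\mathrm{PGL}_2$-torsor, hence of $\phi$ by Lemma~\ref{maps}. For $\MM$, apply Proposition~\ref{mukai}. For the other two, compose with $\QQ^5\subset\QQ^6$ and apply Proposition~\ref{nolift}.
\end{proof}

\begin{rk}
For $Y=\PP^5$ and $s=1$, the exotic bundle is the projectivization of Tango's rank $2$ bundle \cite{Fae}. So neither this bundle nor any of its Frobenius pullbacks lifts to $W_2$ or to characteristic $0$.
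\end{rk}

In cases (b), (c) and (d), $Y'$ is a projective space and $\phi_*\cO_Y$ is a sum of line bundles, as one sees from a monomial basis.

\begin{lemma}\label{reduction}
In cases (b), (c) and (d), every lift of $X$ comes from a lift of the $L'$-torsor $\phi^*E'$.
\end{lemma}

\begin{proof}
By Theorem~\ref{demazure}, only $X=\PP(\phi^*\cN)$ with $n\geq3$ needs proof. A lift of $X$ comes from a lift of the bundle $\phi^*\cN$. The symplectic form lifts as well if $H^1(\bigwedge^2\phi^*\cN)=0$. On $\PP^{2n-1}$ there is an exact sequence
\[
0\to\cN(-1)\to\Omega^2(2)\to\textstyle\bigwedge^2\cN\to0.
\]
Since $2n-1\geq5$, we have $H^1(\Omega^2(t))=H^2(\cN(t))=0$ for all $t$. So $H^1(\bigwedge^2\cN(t))=0$ for all $t$, which suffices.
\end{proof}

\begin{prop}\label{long}
In the ordinary case, if $X\neq\bar X$, then $X$ is non-liftable.
\end{prop}

\begin{proof}
Suppose that $X$ lifts to $A$, where $A$ is $W_2$ or a discrete valuation ring finite over $W$. Then $\bar X$ lifts to $A$. Since $X\neq\bar X$, the group $G$ has rank at least $3$. By Proposition~\ref{twostep}, $\bar X\to Y$ is as in (b), (c) or (d). In particular $Z=L'/\bar P$, with $\bar P\neq\bar Q$. Replace $A$ by an Artinian quotient in which $p\neq0$.

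Put $E=\phi^*E'=G\times^QL'$. The weights of $k[L']$ lie in the span of the roots of $L_1$. By $(*)$, the $G$-module $H^0(E,\cO)=H^0(G/B,k[L'])$ is trivial. Since $G$ acts transitively on $E$, we get $H^0(E,\cO)=k$.

By Lemma~\ref{reduction}, the lift of $\bar X$ is $\tilde E\times^{L'}\bar Z_A$ for a lift $\tilde E$ of $E$. Pulling $\tilde X$ back to $\tilde E$ gives a lift
\[
\tilde X\times_{Y_A}\tilde E\longrightarrow\tilde E\times_A\bar Z_A
\]
of $E\times Z\to E\times\bar Z$. Choose $e\in\tilde E(A)$, and let $\tilde Z\to\bar Z_A$ be the fibre at $e$.

We claim that the family is isomorphic to $\tilde E\times_A\tilde Z$, and argue by induction on the length of $A$. Across a small extension with kernel $k$, the two families differ by a class in
\[
H^1(E\times Z,T_{Z/\bar Z})=H^1(Z,T_{Z/\bar Z}).
\]
This equality follows from the K\"unneth formula, Lemma~\ref{noaut} and $H^0(E,\cO)=k$. Restriction to $e$ shows that the class is zero, which proves the claim.

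For a point $g$ of $\hat L'$, the fibre at $eg$ is the translate of $\tilde Z\to\bar Z_A$ by $g^{-1}$. So $\tilde Z$ is an invariant lift of $L'/\bar P\to L'/\bar Q$. Corollary~\ref{trivial}, applied to $L'$, gives $p=0$ in $A$. This is a contradiction.
\end{proof}

\subsection{Unobstructedness and conclusion}

\begin{prop}\label{unobstructed}
A variety in case (1) has obstructed deformations if and only if it is in case (c) or (d) with $p=n=2$ and $r\geq1$.
\end{prop}

\begin{proof}
Flag varieties are unobstructed by Theorem~\ref{demazure}, and $\MM$ is unobstructed by Proposition~\ref{mukai}. In the other cases the map from $\cD$ to the deformation functor of $X$ is smooth, by Lemma~\ref{descent} and $H^1(T_Y)=0$. So we may test unobstructedness on either functor.

\emph{Cases (b), (c), (d): the unobstructed ones.} Lifts of $\phi\colon Y\to Y'=\PP^m$ are given by tuples of forms, so they are unobstructed. By Lemmas~\ref{reduction} and~\ref{maps}, $X$ is unobstructed whenever $H^2(\phi^*\fu)=0$.

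In type $A$, and in type $C$ for odd $p$, we have $\fu=\Omega^1_{\PP^m}$, and the vanishing holds for $m\geq3$. In type $C$ for any $p$, the bundle $\fu$ is an extension of $\cN(-1)$ by $\cO(-2)$. Moreover $H^2(\cN(t))=0$ unless $m=3$ and $t=-3$. So the vanishing holds for $m\geq5$. It also holds for $\phi=\nu$, since $\nu_*\cO=\cO\oplus\cO(-1)$.

Over $\PP^2$ we argue directly. The Euler sequences show that $H^2(F^{r*}(T\otimes\Omega^1))$ is a quotient of $H^2(F^{r*}(\Omega^1(1)))^3=0$. So the obstruction space of $\cD$ vanishes.

\emph{Cases (c), (d) with $p=n=2$ and $r\geq1$.} If $R$ were smooth over $W$, then $h^1(T_{X/Y})$ would take the same value on both fibres of the lift of Proposition~\ref{lifts}. For that lift, $\phi_*\cO_Y$ is a sum of line bundles over $W$. It contains $\cO(-2)$, generated by $(x_1y_1x_2y_2)^{q/2}$.

Put $\operatorname{ad}\cN=\mathcal End\,\cN/\cO$. In characteristic $0$, Bott's theorem gives $H^1(\operatorname{ad}\cN(-2))=0$. In characteristic $2$, the trace gives an exact sequence $0\to F^*\cN\to\operatorname{ad}\cN\to\cO\to0$. Therefore
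\[
H^1(\operatorname{ad}\cN(-2))=H^1(F^*(\cN(-1)))\supset H^1(\cN(-1))\neq0.
\]
By semicontinuity on the other summands, $h^1(T_{X/Y})$ jumps. So $R$ is not smooth.

\emph{The sixfold $\PP(F^*\cU)$.} The bundles $\cB_v$ give a map from the formal neighbourhood of $[v_0]$ in $\PP(V)$ to $\cD$. Its tangent map $V_6\to H^1(X,T_{X/Y})$ is $G$-equivariant. We show that it is non-zero.

Let $z_0,z_1,z_2\in V$ be the basis vectors of weights $-\omega_1$, $-\al_1-\al_2$ and $-\al_1$. The planes between $\langle z_0\rangle$ and $\langle z_0,z_1,z_2\rangle$ form a line in $\KK$. On this line $\cB_v$ is the cohomology of the monad $\cO(-1)\to z_0^\perp/z_0\to\cO(1)$. So the cohomology of $\cB_v(-1)$ on the line is computed by the complex $A\to A$ with differential $\pm\varphi(v,z_1,z_2)$. This is a non-zero linear form in $v$. Hence $\cB_v$ varies to first order, and so does its projectivization.

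As $V_6$ is simple, the tangent map is injective, and it is bijective by Proposition~\ref{adjoint}. Thus $R$ is a quotient of a power series ring in six variables over $W$ and also surjects onto such a ring. So $R$ is smooth.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Propositions~\ref{lifts}, \ref{four}, \ref{ramified} and~\ref{unobstructed} show that the varieties in (1), (2) and (3) have the stated properties. In particular the four cases exclude one another.

By Section~\ref{structure}, the variety $X$ is a flag variety, or $\MM$, or an exotic $\PP^1$-bundle, or an ordinary variety with $P\neq Q$. In the last two cases, Propositions~\ref{twostep} and~\ref{long} show that $X$ is either listed in (1)--(3) or non-liftable.
\end{proof}

\end{document}
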